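\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bfe}{{\bf e}}
\begin{document}
\title{GRAVITATIONAL RADIATION FROM MONOPOLES\\ CONNECTED BY CURVED STRINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational wave spectrum of a monopole-antimonopole pair joined by
a string has been known only for two special motions, both with a
straight string. We derive it for a generic smooth string with light
monopoles. The spectrum has a plateau $dP/d\omega=CG\mu^2/\omega$ whose
height, $C=5.7697$, does not depend on the shape and is found in closed
form. The plateau ends in a cutoff described by a universal function. The
total power is $\frac32CG\mu^2\ln(\mu L/m)$ plus a finite term, which we
also determine. Here $\mu$ is the tension, $\mu L$ the energy and $m$ the
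monopole mass.
\end{abstract}

\section{Introduction}

In a symmetry breaking chain $G\to H\times U(1)\to H$, the monopoles of
the first transition end up at the tips of the strings of the second
\cite{book}. The resulting segments can be very long if the monopoles are
diluted by inflation \cite{mvprl}, or if they appear later through the
breaking of metastable strings \cite{lss,bds}. A string of tension $\mu$
gives a monopole of mass $m$ the proper acceleration $a=\mu/m$. For a
segment of energy $\mu L$, the case of cosmological interest is $aL\gg1$.
If the monopoles have no unconfined flux, such segments contribute to the
gravitational wave background, and the spectrum of a single segment is
the basic input for computing this contribution.

That spectrum is known for two exact solutions. For a pair oscillating
along a straight string, Martin and Vilenkin \cite{mv} found the power
$P_n\approx4G\mu^2/n$ in the harmonics $n\lesssim(aL)^2$, and the total
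power $P\approx8G\mu^2\ln(aL)$. They left open how the spectrum changes
when the string is not exactly straight. They also found a $1/n$ spectrum
for a rigidly rotating rod. Babichev, Dokuchaev and Kachelrie\ss\
\cite{bdk} studied the rod with massive ends and obtained
$P_n\approx5.77G\mu^2/n$, with an exponential cutoff at $n\sim(aL)^{3/2}$.
From the similarity of the two cases they proposed the estimates
$P_n\approx5G\mu^2/n$ and $P\sim7G\mu^2\ln(aL)$ for a generic motion.
Leblond, Shlaer and Siemens \cite{lss} computed the bursts from the
straight solution and argued that weak kinks leave its power unchanged.
The cutoff appropriate to realistic segments is still under discussion
\cite{cins}.

Here we solve the problem for a generic smooth string with $aL\gg1$. We
show that the Lorentz factor of a monopole is $\gamma=(a/\kappa)^{1/2}$,
where $\kappa$ is the rate at which the direction of the incoming wave
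turns. The spectrum is
\begin{equation}
\frac{dP}{d\omega}=\frac{G\mu^2}{\omega}
\Big[\big\langle F(\omega/\omega_c)\big\rangle
+O\big((\omega L)^{-1/3}\big)\Big],\qquad \omega_c=\kappa\gamma^3,
\label{main}
\end{equation}
where the angle brackets denote an average along the wave and the error
is uniform in $m$. The function $F$, given in Eq.~(\ref{F}), is the same
for all shapes, and
\begin{equation}
F(0)=C=\frac{8}{\sqrt3}\big[2{\bf E}(\tfrac12)-{\bf K}(\tfrac12)\big]
=5.76969\ldots, \label{C}
\end{equation}
with ${\bf K}$ and ${\bf E}$ the complete elliptic integrals of modulus
$1/2$. The total power is
\begin{equation}
P=G\mu^2\big[\tfrac32C\ln(aL)+b+o(1)\big],\qquad \tfrac32C=8.6545\ldots,
\label{total}
\end{equation}
and the shape enters only through the constant $b$ of Eq.~(\ref{b}).

The motion of the monopoles is found in Section~\ref{motion} and the
radiation in Section~\ref{rad}. Section~\ref{concl} discusses the results
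and their limits. The Appendices contain the error estimates, the
evaluation of $C$, and the spectrum of free-ended strings with kinks,
including nearly straight ones.

\section{Equations of motion}\label{motion}

We treat the monopoles as point particles and the string as a Nambu-Goto
string in flat space, with signature $(+,-,-,-)$. The worldsheet is
\begin{equation}
x(u,v)=\tfrac12[A(u)+B(v)],\qquad A'=(1,\bp(u)),\quad B'=(1,\bq(v)),
\end{equation}
where $\bp$ and $\bq$ are unit vectors. A monopole with worldline $X$ and
four-velocity $U$ obeys $dU/ds=a\Lambda$. Here $\Lambda$ is the unit
vector orthogonal to $U$ that points into the worldsheet \cite{mv}.

Consider the monopole at which $A$ is the incoming wave, so that
$A'\propto U+\Lambda$ and $B'\propto U-\Lambda$. Then
$\Lambda=A'/(U\cdot A')-U$. Contracting $U\,ds=\frac12(A'du+B'dv)$ with
$U-\Lambda$ gives $ds=(U\cdot A')\,du$, and hence
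\begin{equation}
U'=a\,[A'-(U\cdot A')U]. \label{ode}
\end{equation}
This form of the boundary condition is known \cite{sharov,bm}. In terms
of $Y=U/a$ and $1/D=a\,U\cdot A'$, it reads
\begin{equation}
Y'+Y/D=A',\qquad Y^2=a^{-2}. \label{Y}
\end{equation}
The worldline and the outgoing wave follow from
\begin{equation}
X'=Y/D=A'-Y',\qquad B(v(u))=A(u)-2Y(u)+{\rm const}. \label{refl}
\end{equation}
At the other monopole the roles of $A$ and $B$ are exchanged.

For $m=0$ the ends are free. In the rest frame the general solution is
\begin{equation}
x=\tfrac12[A_0(u)+A_0(v)],\quad 0\le u-v\le2L,\quad
A_0(u+2L)=A_0(u)+(2L,{\bf 0}). \label{free}
\end{equation}
It has energy $\mu L$ and repeats itself, with the ends exchanged, after
a time $L$. Its shape is specified by the closed curve $\bp_0(u)$ on the
unit sphere. We call the shape {\em generic} if this curve is smooth,
$\kappa=|\bp_0'|$ never vanishes, and all self-crossings are transverse.
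The last two conditions hold for an open dense set of smooth curves. The
crossings correspond to ordinary cusps in the interior of the string.

We now let $\epsilon=(aL)^{-1/2}$ be small but nonzero, and set $L=1$ in
estimates. For functions on the worldsheet, a bound $O(\epsilon^k)$ will
include all derivatives. Implied constants may depend on the shape and on
the bounded time interval considered, but not on $\epsilon$.

Suppose that the incoming wave has bounded derivatives and that
$\kappa=|\bp'|$ is bounded below. We first construct an approximate
solution of (\ref{Y}). For a function $\hat D=O(\epsilon)$, put
${\cal D}=\hat D\,d/du$ and
\begin{equation}
\hat Y=\sum_{j=0}^N(-1)^j{\cal D}^{j+1}A .
\end{equation}
Then $\hat Y'+\hat Y/\hat D=A'+O(\epsilon^{N+1})$. Since ${\cal D}A$ is
null, we have ${\cal D}A\cdot{\cal D}^2A=0$ and
${\cal D}A\cdot{\cal D}^3A=-({\cal D}^2A)^2=\kappa^2\hat D^4$. Therefore
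$\hat Y^2=\kappa^2\hat D^4$, up to terms of degree five or more in
$\hat D$ and its derivatives. The condition $\hat Y^2=a^{-2}$ can thus be
solved order by order in $\epsilon$, starting from
\begin{equation}
\hat D=\delta+O(\epsilon^2),\qquad \delta=(a\kappa)^{-1/2}.
\end{equation}
Each order requires only a division by $4\kappa^2\delta^3$. The unit
vector $\hat U=\hat Y/(\hat Y^2)^{1/2}$ then satisfies (\ref{ode}) up to
a defect $\Delta$, orthogonal to $\hat U$. By taking $N$ large we can
make $\Delta$ smaller than any given power of $\epsilon$.

Every exact solution is attracted to $\hat U$. Writing
$U\cdot\hat U=\cosh\psi$, we get from (\ref{ode})
\[
(\cosh\psi)'=-a\,A'\cdot(U+\hat U)\,(\cosh\psi-1)+\Delta\cdot U .
\]
Since $|\Delta\cdot U|\le(-\Delta^2)^{1/2}\sinh\psi$, it follows that
\begin{equation}
\psi'\le-a\,A'\cdot(U+\hat U)\tanh(\psi/2)+(-\Delta^2)^{1/2}.
\label{contr}
\end{equation}
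Here $A'\cdot U>0$ and $aA'\cdot\hat U=\delta^{-1}[1+O(\epsilon)]$.
Energy conservation bounds the initial Lorentz factor by $aL$, so
initially $\psi=O(|\ln\epsilon|)$. By (\ref{contr}), $\psi$ falls below
any given power of $\epsilon$ within an interval of $u$ of length
$O(\epsilon|\ln\epsilon|)$. The same is then true of the components of
$U-\hat U$ and, by (\ref{ode}), of their derivatives, because each
differentiation costs only a fixed power of $\epsilon$. After this
transient, whatever the initial velocity,
\begin{equation}
Y=\delta A'+O(\epsilon^2),\qquad D=\delta+O(\epsilon^2),\qquad
\gamma=(a/\kappa)^{1/2}[1+O(\epsilon)]. \label{slow}
\end{equation}
Equation (\ref{refl}) now gives the outgoing wave,
\begin{equation}
\frac{dv}{du}=1+O(\epsilon),\qquad
\bq(v(u))=\bp(u-2\delta)+O(\epsilon^2). \label{q}
\end{equation}
For the rod of Ref.~\cite{mv}, $\kappa=1/R$ and (\ref{slow}) is the known
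relation $\gamma^2\approx aR$. The same scaling appears in the effective
theory of light quarks at string ends \cite{eft}. A monopole on a curved
string thus carries only a fraction $O(\epsilon)$ of the energy.

By a {\em pair of shape} $\bp_0$ we shall mean a family of exact
solutions in which $A$, $B$ and the two boundaries differ from those of
(\ref{free}) by $O(\epsilon)$ on bounded time intervals. Such pairs exist
for every generic shape. To see this, send the wave $\bp_0$ into the
first monopole, starting at $u=-2$, and send the reflected wave into the
second, starting at $v=-1$. Choose the constants in (\ref{refl}) so that
the boundaries lie near $u-v=0$ and $2$. By (\ref{q}), the twice
reflected wave is $\bp_0+O(\epsilon)$ for $u\ge3/2$. Define $\bp$ by
interpolating smoothly from $\bp_0$ to this wave between $u=3/2$ and
$u=2$, and set it equal to the twice reflected wave thereafter. This is a
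consistent recursion, since the twice reflected wave at $u$ depends only
on $\bp$ before $u-2+O(\epsilon)$. Once $u>2$, all the equations of motion
hold, and each period changes the shape by at most $O(\epsilon)$.

\section{Gravitational radiation}\label{rad}

The motion of a pair is in general not periodic, so we define its
spectrum with a window. Let $\bn$ be the direction of observation and
$\ell=(1,\bn)$, so that $\tau=\ell\cdot x$ is the retarded time. Let
$\bfe_\pm=(\bfe_1\pm i\bfe_2)/\sqrt2$ be the polarization vectors
orthogonal to $\bn$. Choose a smooth real function $w$ with
$\int w^2d\tau=1$ and with support in an interval of length $L/2$. We
multiply the time derivative of the wave by $w(\tau-\tau_0)$, Fourier
transform, and average the power over $0\le\tau_0\le L$. The wave zone
formulas of linearized gravity \cite{wein} give
\begin{gather}
\frac{dP}{d\omega}=\frac{G}{2\pi^2L}\int_0^Ld\tau_0\int d\Omega
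\sum_\pm|S_\pm|^2, \label{spec}\\
S_\pm=\frac\mu2\int du\,dv\,(\bfe_\pm\cdot\bp)(\bfe_\pm\cdot\bq)
W(\ell\cdot x)+\mu\sum\int du\,D\,(\bfe_\pm\cdot{\bf X}')^2W(\ell\cdot X),
\label{S}
\end{gather}
where $W(\tau)=\frac{d}{d\tau}[w(\tau-\tau_0)e^{i\omega\tau}]$. The last
sum runs over the two monopoles, each parametrized by its incoming wave,
and we have used $mU^iU^jds=\mu DX'^iX'^jdu$. The integral $P$ of
(\ref{spec}) over $\omega>0$ is the time-averaged luminosity. For a
periodic source with lines at $\omega_n=2\pi n/L$,
\begin{equation}
\frac{dP}{d\omega}=\frac1{2\pi}\sum_{n\ge1}P_n
\big[|\tilde w(\omega-\omega_n)|^2+|\tilde w(\omega+\omega_n)|^2\big],
\label{lines}
\end{equation}
where $\tilde w$ is the Fourier transform of $w$.

At high frequency the phase in (\ref{S}) is nearly stationary only where
both $\bp$ and $\bq$ are close to $\bn$. Apart from cusps, this happens
only next to a monopole. We compute that contribution here, by an
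expansion like the one used for synchrotron radiation \cite{schw}. The
errors are bounded in Appendix~\ref{est}.

Let $\bp(u_*)$ be the point of the curve nearest to $\bn$, at a signed
angular distance $\theta$. From now on $\kappa$ and $\delta$ are
evaluated at $u_*$. Label the outgoing wave by the value $\bar u$ of $u$
at which it left the monopole, and put
\[
\alpha=u-u_*,\qquad \beta=\bar u-u_*-2\delta .
\]
The string occupies $\bar u\le u$, that is, $\alpha-\beta\ge2\delta$.
Take $\bfe_1$ along $\bp'(u_*)$. By (\ref{q}), to leading order
\begin{equation}
\bp-\bn=\kappa\alpha\,\bfe_1+\theta\,\bfe_2,\qquad
\bq-\bn=\kappa\beta\,\bfe_1+\theta\,\bfe_2 . \label{local}
\end{equation}
Using $\ell\cdot A'=\frac12|\bp-\bn|^2$ and
$\ell\cdot B'=\frac12|\bq-\bn|^2$, we find the retarded time
\begin{equation}
\ell\cdot x=\tau_*+\tfrac14\big[\theta^2(\alpha+\beta)
+\tfrac13\kappa^2(\alpha^3+\beta^3)\big], \label{phase}
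\end{equation}
where $\tau_*$ is a constant. On the worldline,
$\bfe_\pm\cdot{\bf X}'=[\kappa(\alpha+\beta)/2\pm i\theta]/\sqrt2$.

Introduce the length $\lambda_*=(4/\omega\kappa^2)^{1/3}$ and rescale,
\[
\alpha=\lambda_*(\xi+\sigma),\quad \beta=\lambda_*(\xi-\sigma),\quad
\theta=\kappa\lambda_*y,\quad \delta=\lambda_*\eta .
\]
The phase becomes $\Psi=\frac23\xi^3+2(y^2+\sigma^2)\xi$. The mass enters
only through $\eta$, with $\eta^3=\omega/4\omega_c$ and
$\omega_c=\kappa\gamma^3=a^{3/2}\kappa^{-1/2}$. The amplitude is
\begin{gather}
S_\pm=\tfrac i2\,\mu\omega\kappa^2\lambda_*^4\,w_*\,e^{i\omega\tau_*}
M(\pm y,\eta), \label{Sloc}\\
M(y,\eta)=\int_\eta^\infty d\sigma\int d\xi\,
[(\xi+iy)^2-\sigma^2]e^{i\Psi}
+\eta\int d\xi\,(\xi+iy)^2e^{i\Psi}\Big|_{\sigma=\eta}. \label{Mint}
\end{gather}
Here $w_*=w(\tau_b(u_*)-\tau_0)$, and $\tau_b=X^0-\bp\cdot{\bf X}$ is the
retarded time of the monopole along its beam. The first term of $M$ comes
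from the string and the second from the monopole.

The $\xi$ integrals can be expressed through
\[
{\cal A}(\zeta)=\int d\xi\,e^{i(2\xi^3/3+2\zeta\xi)}
=2^{2/3}\pi\,\Ai(2^{2/3}\zeta).
\]
Inserting a factor $2i\xi$ gives ${\cal A}'$, and inserting $\xi^2$ gives
$-\zeta{\cal A}$. Hence
\begin{equation}
M=\int_\eta^\infty d\sigma\,\big[y{\cal A}'-2(y^2+\sigma^2){\cal A}\big]
+\eta\,\big[y{\cal A}'-(2y^2+\eta^2){\cal A}\big]_{\sigma=\eta},
\label{M}
\end{equation}
with ${\cal A}$ evaluated at $\zeta=y^2+\sigma^2$. We define
\begin{equation}
F(z)=\frac{32}{\pi^2}\int_{-\infty}^\infty dy\,
M\big(y,(z/4)^{1/3}\big)^2 . \label{F}
\end{equation}
Near the curve, $d\Omega=\kappa\,du_*\,d\theta=\kappa^2\lambda_*du_*dy$.
Since $\kappa^6\lambda_*^9=64/\omega^3$, the curvature drops out of the
prefactor, and one monopole contributes
\begin{equation}
\frac{G}{2\pi^2}\int d\Omega\sum_\pm|S_\pm|^2
=\frac{G\mu^2}{2\omega}\int du\,w^2(\tau_b(u)-\tau_0)\,
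F\big(\omega/\omega_c(u)\big). \label{oneend}
\end{equation}
This cancellation is the reason why the plateau is universal.

It remains to add the two ends and to average over $\tau_0$. In the free
solution (\ref{free}), the boundary points at which the incoming wave has
a given label $u$ (mod $2L$) have beam times $\tau_b(u)+jL$, one for each
integer $j$. The average of $\sum_jw^2(\tau_b+jL-\tau_0)$ is $1/L$. We
thus obtain Eq.~(\ref{main}), with
\[
\langle\cdots\rangle=\frac1{2L}\int_0^{2L}du\,(\cdots),\qquad
\kappa=|\bp_0'(u)| .
\]
Appendix~\ref{est} shows that the error stated in (\ref{main}) holds for
every pair of generic shape, uniformly for $\omega L\ge1$ and all small
$\epsilon\ge0$.

The function $F$ has simple limits. For $\eta=0$ the first integral in
(\ref{Mint}) is half of the integral over the whole $(\alpha,\beta)$
plane, which factorizes. This gives
\begin{equation}
M(y,0)=-\pi^2\big[y\,\Ai(y^2)-\Ai'(y^2)\big]^2 . \label{M0}
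\end{equation}
The resulting integral for $F(0)$ is the one that Ref.~\cite{bdk}
obtained for the rod and evaluated numerically. It is reduced to
(\ref{C}) in Appendix~\ref{const}. Differentiating (\ref{M}) shows that
$\partial_\eta M=O(\eta^2)$, so $F(z)=C+O(z)$ at small $z$.

For large $\eta$ the relevant range is $y\sim\eta^{-1/2}$, where
$M\approx-\eta^3{\cal A}(y^2+\eta^2)$. Using
${\cal A}(\zeta)\approx(\pi/2)^{1/2}\zeta^{-1/4}e^{-4\zeta^{3/2}/3}$ and
performing the Gaussian integral over $y$, we get
\begin{equation}
F(z)\approx\pi^{-1/2}z^{3/2}e^{-2z/3},\qquad z\gg1. \label{tail}
\end{equation}
For the rod, $z=2n/\gamma^3$ and $P_n=G\mu^2F(z)/n$. Equation
(\ref{tail}) then has the same exponent and power of $n$ as the tail in
Ref.~\cite{bdk}. Our amplitude agrees with theirs, but integrating its
square gives twice the prefactor in their Eq.~(23).

We turn to the total power. Let $\Theta$ be the step function and
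$\omega_1=2\pi/L$. By (\ref{main}), the difference
\[
\frac{dP}{d\omega}-\frac{G\mu^2}{\omega}
\langle F(\omega/\omega_c)\rangle\,\Theta(\omega-\omega_1)
\]
is bounded by a multiple of $(1+\omega L)^{-4/3}$, independently of
$\epsilon$. At fixed $\omega$ it converges, as $\epsilon\to0$, to the same
difference for the free string. Its integral therefore converges as well.
The line strengths $P_n^{(0)}$ of the free string are $O(1/n)$, as shown
in Appendix~\ref{kinks}, so by (\ref{lines}) the limit is $G\mu^2b_0$,
where
\begin{equation}
b_0=\lim_{N\to\infty}\Big[\sum_{n=1}^N\frac{P_n^{(0)}}{G\mu^2}-C\ln N\Big].
\end{equation}
The subtracted term integrates to
$G\mu^2[C\langle\ln(\omega_c/\omega_1)\rangle+J+o(1)]$, where
\begin{equation}
J=\int_0^\infty\frac{dz}{z}\,[F(z)-C\,\Theta(1-z)]
\end{equation}
is a universal number. Inserting $\omega_c=a^{3/2}\kappa^{-1/2}$ gives
Eq.~(\ref{total}), with
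\begin{equation}
b=b_0+J-C\ln2\pi-\tfrac12C\,\langle\ln(\kappa L)\rangle . \label{b}
\end{equation}
This does not depend on the window. For the rod, (\ref{total}) reads
$P=G\mu^2(3C\ln\gamma+{\rm const})$, in agreement with Ref.~\cite{bdk}.

\section{Conclusions}\label{concl}

We have found the gravitational radiation of a generic smooth string
segment with light monopoles. In the range $1/L\ll\omega\ll\omega_c$ the
spectrum is
\[
dP/d\omega\approx5.7697\,G\mu^2/\omega
\]
for every such segment, and the total power grows as
$8.6545\,G\mu^2\ln(\mu L/m)$. The coefficient known for the rod is thus
the generic one, while the coefficient $4$ of the straight oscillating
pair is exceptional. The cutoff lies at $n\sim(aL)^{3/2}$, as proposed in
Ref.~\cite{bdk}, and its shape is given by $F$. Above it the spectrum of
a segment without cusps falls faster than any power. Cusps leave a tail
no larger than $\omega^{-4/3}$, as they do for closed loops \cite{cusps}.

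Appendix~\ref{kinks} shows how the two coefficients are connected when
the ends are free. If the wave is straight over a fraction $f$ of its
period, the plateau is $4f+C(1-f)$. For a string bent through a small
angle $\vartheta$ and released from rest, $nP_n/G\mu^2$ passes from $4$
to $C$ at $n\sim\vartheta^{-2}$. For this family there is therefore an
intermediate regime of the kind that Martin and Vilenkin allowed for, and
it is a second, higher plateau.

The waveform also differs from that of the straight solution. By
(\ref{Sloc}), an observer near the curve $\bp_0$ receives a burst with
Fourier amplitude
\[
|\tilde h_\pm|\approx\frac{2G\mu}{r}\,\kappa^{-2/3}
\Big(\frac4\omega\Big)^{4/3}|M(\pm y,\eta)|
\]
at distance $r$. These bursts fill a band of angular width
$(\kappa/\omega)^{1/3}$ around the whole curve. The straight solution
instead emits $1/\omega$ bursts into two cones of opening
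$(\omega L)^{-1/2}$ \cite{lss}. Estimates of burst rates from segments
should be revised accordingly.

Our derivation covers any fixed number of oscillations as
$aL\to\infty$. It neglects backreaction and reconnections. The finite
mass results assume a smooth string, and we have not derived the cutoff
in the presence of kinks. We also assume that short-wavelength
fluctuations are absent. Chitose et al.\ \cite{cins} have argued that
thermal fluctuations of this kind can damp the motion of the monopoles.

\appendix

\section{High-frequency estimates}\label{est}

Here we prove the error bound in (\ref{main}). We set $L=1$ and
$\lambda=\omega^{-1/3}\le1$. The symbol $\lesssim$ denotes an inequality
up to a constant independent of $\epsilon$, $\omega$, $\bn$ and $\tau_0$,
and $N$ is an arbitrarily large number.

Only a bounded part of the worldsheet contributes to (\ref{S}). Cover it
with finitely many small patches, independent of $\epsilon$, and use a
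smooth partition of unity $\chi_j$ to write $S_\pm=\sum_jS^{(j)}$. Each
patch either contains a piece of one boundary or stays a fixed distance
from both. On an interior patch let $\partial_t=\partial_u+\partial_v$.
On a boundary patch let $\partial_t=\partial_u+\partial_{\bar u}$. This is
tangent to the boundary, so integration by parts in $t$ produces no
boundary terms.

Put $\rho^2=|\bp-\bn|^2+|\bq-\bn|^2$. We say that a function $g$ has
order $k$ if $|\partial_t^jg|\lesssim\rho^{k-j}$ for all $j\ge0$. Orders
add under multiplication. For the phase $\phi=\ell\cdot x$, the
derivative $\partial_t\phi$ has order two and satisfies
$\partial_t\phi\gtrsim\rho^2$. For any phase with these two properties,
and any $g$ of order $k\ge0$ supported in the patch,
\begin{equation}
\Big|\int du\,dv\,g\,e^{i\omega\phi}\Big|
\lesssim\lambda^{k+2}(1+\rho_0/\lambda)^{-N}, \label{osc}
\end{equation}
where $\rho_0$ is the minimum of $\rho$ on the patch.

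To prove this, note that the region $\rho<h$ has area $\lesssim h^2$,
because $\kappa$ is bounded below. Split $g$ with a smooth cutoff in
$\rho^2/\lambda^2$, which has order zero. The part with $\rho<2\lambda$
is absent unless $\rho_0<2\lambda$, and it contributes
$\lesssim\lambda^{k+2}$. In the part with $\rho>\lambda$, each
integration by parts gains a factor
$(\omega\rho^3)^{-1}=(\lambda/\rho)^3$. Repeating this and integrating
over $\rho>\max(\lambda,\rho_0)$ gives (\ref{osc}). For an integral along
the boundary, the same argument gives $\lambda^{k+1}$ in place of
$\lambda^{k+2}$.

Consider a boundary patch, and let $Z_j$ be the arc that the incoming
wave traces over it. If $\bn$ is a fixed distance from $Z_j$, then
$S^{(j)}=O(\omega^{-N})$. Otherwise $\bn$ has a unique nearest point on a
slightly longer arc, and the coordinates of Section~\ref{rad} apply.
Equation (\ref{q}) and the inequality $\alpha-\beta\ge2\delta$ show that
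$\rho$ is comparable to $|\alpha|+|\beta|+|\theta|$ and that
$\rho\gtrsim|\theta|+\epsilon$. In particular, an $O(\epsilon^k)$
remainder has order $k$.

Taylor's formula now shows that the errors in (\ref{local}) have order
two. The error $\phi-\phi_0$ in the phase (\ref{phase}) has order four.
In the string term of $S^{(j)}/i\omega$, the amplitude $g$ differs from
its leading form $g_0$ by a term of order three, plus $\omega^{-1}$ times
a term of order two that comes from $w'$. Here $g_0$ contains the values
of $\chi_j$ and $w$ at $u_*$. It is temporarily multiplied by a fixed
cutoff equal to one near $\alpha=\beta=0$. Removing that cutoff changes
the oscillatory integral by $O(\omega^{-N})$, again by integration by
parts.

Interpolate between the exact and the leading integrals with
$g_s=g_0+s(g-g_0)$ and $\phi_s=\phi_0+s(\phi-\phi_0)$. Every $\phi_s$ has
the two properties needed for (\ref{osc}). The derivative with respect to
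$s$ has the amplitude $g-g_0+i\omega g_s(\phi-\phi_0)$, and so contributes
$\lesssim\lambda^5+\omega\lambda^8=2\lambda^5$, times the decay factor in
(\ref{osc}). The monopole term is treated in the same way. Its amplitude
has order three, with an error of order four, and there is one
integration fewer. Thus $S^{(j)}$ equals $\chi_j(u_*)$ times
(\ref{Sloc}), with an error
\begin{equation}
\lesssim\mu\omega\lambda^5\big[1+(|\theta|+\epsilon)/\lambda\big]^{-N}.
\label{err}
\end{equation}

On an interior patch, $u$ and $v$ are distinct modulo $2$. The arcs
traced by $\bp$ and $\bq$ are then either disjoint, in which case
$S^{(j)}=O(\omega^{-N})$, or cross transversally at one point. We call
this point $Z_j$. Transversality gives
$\rho_0\gtrsim{\rm dist}(\bn,Z_j)$. For both kinds of patch, (\ref{osc})
therefore yields
\begin{equation}
|S^{(j)}|\lesssim\mu\omega\lambda^4
\big[1+{\rm dist}(\bn,Z_j)/\lambda\big]^{-N}. \label{size}
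\end{equation}

We can now integrate the products $S^{(j)}S^{(k)*}$ over directions.
There are three cases.

(i) One patch is interior, or both are boundary patches whose labels are
separated modulo $2$. Then $Z_j$ and $Z_k$ share at most a point, and if
both are arcs they are transverse there. By (\ref{size}) the effective
solid angle is $\lesssim\lambda^2$, and the product contributes
$\lesssim\mu^2\omega^2\lambda^{10}=\mu^2\omega^{-4/3}$.

(ii) Both are boundary patches with overlapping labels, but they belong
to different passages of the wave. By (\ref{free}) they then differ by a
nonzero integer time translation, up to a small displacement. The window
has length $1/2$, so for every $\bn$ it vanishes on one of them.

(iii) They are neighbours on the same boundary. They then share $u_*$ and
$\tau_*$, and the factors $\chi_j\chi_k$ add up to one. Their leading
terms give (\ref{oneend}). The error (\ref{err}) and the correction
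$1+O(\theta)$ to the solid angle are relatively of order $\lambda$, so
they contribute $\lesssim\mu^2\omega^{-4/3}$.

Finally, we replace $\kappa$ and $\tau_b$ in (\ref{oneend}) by their
values for the free string, which differ from them by $O(\epsilon)$. By
(\ref{M}), $F$ and $zF'$ are bounded and decay exponentially. The change
in the integral is therefore
$\lesssim\epsilon(1+\epsilon/\lambda)^{-N}\lesssim\lambda$. This proves
(\ref{main}). If $\bp_0$ has no self-crossings, case (i) contributes only
$O(\omega^{-N})$. The error in (\ref{main}) then has an extra factor
$(1+\epsilon^3\omega)^{-N}$, so the spectrum falls faster than any power
above the cutoff.

\section{Evaluation of the constant $C$}\label{const}

Write $g=\Ai(x)$. Equations (\ref{F}) and (\ref{M0}), with $x=y^2$, give
\begin{equation}
C=32\pi^2\int_0^\infty\frac{dx}{\sqrt x}\,
\big[x^2g^4+6x\,g^2g'^2+g'^4\big]. \label{Cint}
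\end{equation}
The Airy equation $g''=xg$ implies
\[
g^2g'^2=\tfrac1{12}(g^4)''-\tfrac13xg^4,\qquad
g'^4=\tfrac12(g^2g'^2)''-\tfrac14\big(x(g^4)'\big)'-3x\,g^2g'^2 .
\]
Let ${\cal M}(s)$ and ${\cal N}(s)$ be the Mellin transforms of $g^4$ and
$g^2g'^2$, continued meromorphically in $s$. The first identity gives
\[
{\cal N}(s)=\tfrac1{12}(s-1)(s-2){\cal M}(s-2)-\tfrac13{\cal M}(s+1).
\]
Using the second identity in (\ref{Cint}), we obtain
\begin{equation}
\frac{C}{32\pi^2}={\cal M}(\tfrac52)+3{\cal N}(\tfrac32)
+\tfrac38{\cal N}(-\tfrac32)-\tfrac1{16}{\cal M}(-\tfrac12)
=\tfrac{35}{128}{\cal M}(-\tfrac72)-\tfrac14{\cal M}(-\tfrac12).
\label{Cm}
\end{equation}

Abramochkin and Razueva \cite{ar} showed that
\[
{\cal M}(s)=\int_0^\infty x^{s-1}\Ai^4(x)\,dx
=\frac{\Gamma(s)\,{}_2F_1(k,\frac12;k+\frac12;\frac14)}
{48^k\pi^{3/2}\,\Gamma(k+\frac12)},\qquad k=\frac{s+2}3 .
\]
For $s=-1/2$ the hypergeometric function is $2{\bf K}/\pi$. For $s=-7/2$
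its ratio to $\Gamma(k+\frac12)$ tends to
$-\frac1{16}\,{}_2F_1(\frac12,\frac32;2;\frac14)=-({\bf K}-{\bf E})/\pi$.
The elliptic integrals have modulus $1/2$. Hence
\[
{\cal M}(-\tfrac12)=-\frac{{\bf K}}{\sqrt3\,\pi^2},\qquad
{\cal M}(-\tfrac72)=-\frac{64\sqrt3\,({\bf K}-{\bf E})}{105\,\pi^2}.
\]
Substitution in (\ref{Cm}) gives $C=8(2{\bf E}-{\bf K})/\sqrt3$. The
tabulated values ${\bf K}=1.6857504$ and ${\bf E}=1.4674622$ give the
number in (\ref{C}).

\section{Spectrum of strings with kinks and straight pieces}\label{kinks}

In this Appendix the ends are free. One period of the worldsheet
(\ref{free}) is half of the torus $0\le u,v\le2L$, and the integrand of
the stress tensor is symmetric in $u$ and $v$. As for closed loops
\cite{fact}, the amplitude factorizes. The helicity components of the
stress tensor are $\mu I_\pm^2/4L$, and
\begin{equation}
P_n^{(0)}=\frac{G\mu^2\omega_n^2}{16\pi L^2}\int d\Omega\sum_\pm|I_\pm|^4,
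\qquad I_\pm=\int_0^{2L}du\,(\bfe_\pm\cdot\bp_0)\,
e^{i\omega_n\ell\cdot A_0/2}. \label{fact}
\end{equation}
Let $\bp_0$ consist of finitely many smooth pieces, with jumps (kinks)
allowed between them. We assume that each piece is either straight, with
constant $\bp_0$, or an embedded arc with $\kappa>0$. We also assume that
the straight pieces have distinct directions and that different arcs
share only finitely many points.

For a straight piece of length $l$, at an angle $\theta$ from $\bn$,
\[
|I_\pm|=\frac{2\sqrt2\,\sin\theta}{\omega(1-\cos\theta)}
\Big|\sin\frac{\omega l(1-\cos\theta)}4\Big| .
\]
Since $\int_0^\infty k^{-2}\sin^4k\,dk=\pi/4$, this gives
$\int d\Omega\sum_\pm|I_\pm|^4\approx64\pi^2l/\omega^3$ at large $\omega$.

For a curved piece, the one-dimensional version of Appendix~\ref{est}
gives
\[
|I_\pm|\approx\sqrt2\,\pi\kappa\lambda_*^2\,
\big|\pm y\,\Ai(y^2)-\Ai'(y^2)\big|
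\]
along the arc, with an error $\lesssim\lambda^3(1+|\theta|/\lambda)^{-N}$.
A sharp end, at angular distance $\rho_e$ from $\bn$, adds an error
$\lesssim\lambda^3/(\lambda+\rho_e)$. For $\rho_e<\lambda$ this holds
because both the exact and the leading integrals are
$\lesssim\lambda^2$. For $\rho_e>\lambda$, continue the arc smoothly past
its end. The side that does not contain the point nearest to $\bn$ has
$|\bp_0-\bn|\gtrsim\rho_e$, and one integration by parts bounds its
contribution by $1/\omega\rho_e$. The fourth power of these errors
integrates to $O(\lambda^{10})$, while the main term is of order
$\lambda^9$. Therefore
$\int d\Omega\sum_\pm|I_\pm|^4\approx16\pi^2Cl/\omega^3$.

As $\omega\to\infty$, the measure $\omega^3|I_\pm|^4d\Omega$ of a straight
piece concentrates at a point. That of a curved piece spreads along its
arc with a bounded density. These limits are mutually singular.
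H\"older's inequality, applied inside and outside small neighbourhoods of
the shared points, then shows that cross terms between pieces are
negligible. If the straight pieces have total length $2Lf$, it follows
that
\begin{equation}
\lim_{n\to\infty}nP_n^{(0)}=G\mu^2\,[\,4f+C(1-f)\,]. \label{mix}
\end{equation}
For $f=1$ this extends the value found in Ref.~\cite{mv} to polygonal
strings. Generic smooth strings have $f=0$.

Finally, consider a string released from rest in the form of a circular
arc that turns through a small angle $\vartheta$. The curve $\bp_0$ then
consists of two antipodal great-circle arcs of angle $\vartheta$. Let
$\vartheta\to0$ with $\nu=n\vartheta^2$ fixed. Near either arc, describe
the direction $\bn$ by a complex coordinate $\vartheta y$, so that the arc
is the segment $-\frac12\le y\le\frac12$. Then $|I_\pm|$ tends to
$L\vartheta|{\cal I}|/\sqrt2$, up to a reflection of $y$, where
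\[
{\cal I}(y)=\int_{-1/2}^{1/2}d\xi\,(\xi-y)
\exp\Big[\frac{i\pi\nu}2\int_0^\xi|\xi'-y|^2d\xi'\Big].
\]
For $|y|>1$, an integration by parts bounds both $|I_\pm|/L\vartheta$ and
$|{\cal I}|$ by a multiple of $1/\nu|y|$. The limit can therefore be taken
inside the angular integral. Adding the two arcs and the two helicities,
we find
\begin{equation}
\frac{nP_n^{(0)}}{G\mu^2}\to\frac{\pi\nu^3}4\int d^2y\,|{\cal I}(y)|^4 .
\label{cross}
\end{equation}
For $\nu\to0$, the rescaling $y\to y/\sqrt\nu$ reduces this to the
integral for a straight piece, and the right side tends to $4$. For
$\nu\to\infty$, the calculation for a curved piece applies, and it tends
to $C$. Equation (\ref{cross}) thus describes the passage from the
straight string plateau to the generic one, at $n\sim\vartheta^{-2}$.

\end{document}
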